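\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\L{\mathcal L}
\def\F{\mathcal F}
\def\Tm{T_{\rm max}}
\def\TmN{T^N_{\rm max}}

\title[Explosion times of a particle system]{Explosion times of a particle system:\\ general sources and the sharp density threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hydrodynamic limit, high density limit, explosion, complete blow-up}
\subjclass[2020]{60K35, 35K58, 35B44}

\begin{document}

\begin{abstract}
We study random walks on a discrete circle of $N$ sites, with density dependent births and deaths and about $\ell$ particles per site. Franco and Groisman proved that the explosion time converges in probability to the blow-up time of $u_t=u_{xx}+u^p$ when $1<p\le3$ and $\ell/\log N\to\infty$. We prove almost sure convergence for every $p>1$, and for every eventually nondecreasing source $f$ with $\int^\infty 1/f<\infty$, under a nearly optimal bound on the death rate. For rates of at most exponential growth, $\ell$ may diverge arbitrarily slowly. It may even be constant, which gives a hydrodynamic limit with explosion. For faster, regularly growing birth rates we find the sharp threshold for $\ell$: above it the explosion time converges to the blow-up time, and below it the system explodes instantly.
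\end{abstract}

\maketitle

\section{Introduction}

Let particles perform independent symmetric random walks on a discrete circle of $N$ sites. At each site they are also created and destroyed, at rates given by two functions $b$ and $d$ of the local density. When the typical number $\ell$ of particles per site is large and time is rescaled diffusively, the density is described by
\begin{equation}\label{PDE0}
u_t=u_{xx}+f(u),\qquad f=b-d .
\end{equation}
A superlinear source can make $u$ unbounded at a finite time $\Tm$; see the books \cite{QS,SGKM}. The particle system can become singular too, at the time $\TmN$ when the number of particles becomes infinite. We ask when these two times agree in the limit.

For systems that do not explode, the high density limit goes back to Arnold and Theodosopulu \cite{AT}, Kotelenez \cite{Kot} and Blount \cite{B92}. Lower densities were studied in \cite{BDPP,B94,DP}, again without explosions. For constant $\ell$ the source is replaced there by its Poisson average.

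The explosive case was taken up by Franco and Groisman \cite{FG}. Assuming $\ell/\log N\to\infty$, they proved uniform convergence of the density before $\Tm$. They also proved that $\TmN\to\Tm$ in probability if $f(s)=s^p$ with $1<p\le3$ and $d$ is bounded or linear. Their argument needs the total mass of $u$ to diverge at $\Tm$, which can fail for $p>3$. We know of no later improvement of this result. Hydrodynamic limits with explosion are posed as an open problem, for zero range processes, in the survey \cite{Fr}. A related convergence of explosion times, for small white noise perturbations of the equation, is proved in \cite{GSS}.

We remove the restriction on $p$, need no convexity of $f$, and obtain almost sure convergence. For rates of at most exponential growth we also remove the condition on $\ell$. The case of constant $\ell$ answers the question of \cite{Fr} for independent walks. For faster birth rates some condition on $\ell$ is necessary, and we identify it, including the constant.

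The proof has three parts. First we prove a law of large numbers for rates as large as $N^{2-\eps}$, using only local equilibrium over very short times. Then we cap the birth rate and follow the capped system \emph{past} $\Tm$. Its density becomes large everywhere, because blow-up in dimension one is complete. This phenomenon is due to Baras and Cohen \cite{BC} for powers, and was characterized in dimension one by Galaktionov and V\'azquez \cite{GV}; see \cite{LS} for recent work on the related continuity of the blow-up time. Finally, we show that a system whose density is large everywhere explodes quickly. Truncation and coupling, and the use of the total mass when $f$ is convex, are ideas of \cite{FG}.

\section{Notation and results}\label{s.results}

\subsection{The particle system}
Let $\T_N=\mathbb Z/N\mathbb Z$, $\T=\R/\mathbb Z$ and $x_k=k/N$. The functions $b,d\colon[0,\infty)\to[0,\infty)$ are locally Lipschitz, $d(0)=0$, and $f=b-d$. The positive integer $\ell=\ell(N)$ is either constant or tends to infinity. We write $\eta_k(t)$ for the number of particles at $k\in\T_N$, and $X_k(t)=\eta_k(t)/\ell$. The transitions are those of \cite{FG}:
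\begin{itemize}
\item each particle jumps to each of the two neighboring sites at rate $N^2$;
\item site $k$ gains a particle at rate $\ell b(X_k)$ and loses one at rate $\ell d(X_k)$.
\end{itemize}
We denote the generator by $\L$, its random walk part by $\L_0$, and the natural filtration by $(\F_t)$. The explosion time is
\[
\TmN=\lim_{M\to\infty}\inf\{t\colon \|X(t)\|_\infty\ge M\},
\]
and $X_k(t)=\infty$ for $t\ge\TmN$. Let $P_t$ be the semigroup of a single walk and $p_t(j,k)$ its kernel. Functions act on vectors coordinatewise, and $\langle q,v\rangle=\sum_jq(j)v_j$.

We fix a continuous $\varphi\ge0$ on $\T$ and assume:
\begin{enumerate}
\item[(A)] The initial configurations are deterministic, $R:=\sup_N\|X(0)\|_\infty<\infty$, and $N^{-1}\sum_kX_k(0)\delta_{x_k}$ converges weakly to $\varphi(x)\,dx$.
\end{enumerate}
Random data that converge uniformly almost surely, as in \cite{FG}, are covered by conditioning. The next hypothesis links $\ell$ to the growth of the rates. It is used with $\gamma=3$ or $\gamma=4$.
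\begin{enumerate}
\item[(G$_\gamma$)] There are $\eps\in(0,1)$, $C_0<\infty$ and $\sigma_N\to\infty$ such that, for large $N$,
\begin{gather*}
\ell\sigma_N\log\sigma_N\ge(\gamma+\eps)\log N,\\
b(s)+d(s)\le\min\big\{N^{2-\eps},\,C_0e^{(1-\eps)\ell s\log s}\big\}\quad\text{for }2\le s\le\sigma_N .
\end{gather*}
\end{enumerate}

\begin{remark}\label{r.G}
Condition {\rm(G$_4$)} holds, with $\eps=1/2$, in each of the following cases.
\begin{enumerate}
\item[(i)] The rates are arbitrary and $\ell\ge c\log N$ for some $c>0$. Let $\sigma_N$ diverge so slowly that $b+d\le\log N$ on $[0,\sigma_N]$. This includes the regime of \cite{FG}.
\item[(ii)] The sequence $\ell$ is arbitrary and $\log(1+b(s)+d(s))=o(s\log s)$. Define $\sigma_N$ by $\sigma_N\log\sigma_N=5\log N$. This includes polynomial and exponential rates.
\end{enumerate}
\end{remark}

\subsection{The partial differential equation}
For a function $g$ put $\bar g=g$ if $\ell\to\infty$, and
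\[
\bar g(y)=\sum_{n\ge0}e^{-\ell y}\frac{(\ell y)^n}{n!}\,g(n/\ell)\qquad\text{if $\ell$ is constant.}
\]
In the second case, (G$_3$) makes $\bar b$ and $\bar d$ entire. Let $u\ge0$ be the maximal solution of
\begin{equation}\label{PDE}
u_t=u_{xx}+\bar f(u)\quad\text{on }\T\times(0,\Tm),\qquad u(\cdot,0)=\varphi .
\end{equation}
If $\Tm<\infty$, then $u$ is unbounded \cite{QS}. For $\ell\to\infty$, equation \eqref{PDE} is \eqref{PDE0}.

At low density single sites keep fluctuating, so we average over about $N^{1-\alpha/2}$ sites, with $\alpha$ as close to $2$ as we like.

\begin{theorem}\label{t.density}
Assume {\rm(A)} and {\rm(G$_3$)}. For $0<t_0<T<\Tm$ and $\alpha\in(0,2)$,
\[
\sup_{t\in[t_0,T]}\max_k\big|(P_{N^{-\alpha}}X(t))_k-u(x_k,t)\big|\longrightarrow0
\]
in probability. Under {\rm(G$_4$)} the convergence is almost sure.
\end{theorem}

Almost sure statements hold for any joint realization of the systems with different $N$. To treat the explosion time, let $f_*(s)=\inf_{r\ge s}f(r)$ and consider:
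\begin{enumerate}
\item[(B1)] For some $a\ge2$, $f_*(a)>0$ and $\int_a^\infty ds/f_*(s)<\infty$.
\item[(B2)] $d(s)=o\big(sf(s)/\log s\big)$ as $s\to\infty$.
\end{enumerate}
For $f$ eventually positive and nondecreasing, (B1) is just $\int^\infty 1/f<\infty$, which is necessary for blow-up in \eqref{PDE0}. Condition (B1) implies $f(s)/s\to\infty$, and hence implies (B2) when $d(s)=O(s)$. Our main result is the following.

\begin{theorem}\label{t.main}
Assume {\rm(A)}, {\rm(G$_3$)}, {\rm(B1)} and {\rm(B2)}. Then
\[
\lim_{N\to\infty}\TmN=\Tm\in(0,\infty]
\]
in probability, and almost surely under {\rm(G$_4$)}. If $\ell\to\infty$ and $f$ is convex on a half-line, convergence in probability still holds with {\rm(B2)} replaced by $d(s)=O(sf(s))$.
\end{theorem}

For example, if $\ell=1$, $b(s)=s^2$ and $d=0$, then $\TmN$ converges almost surely to the blow-up time of $u_t=u_{xx}+u^2+u$. Neither (B1) nor (B2) can be relaxed much.

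\begin{proposition}\label{p.no}
In each of the following cases, $\TmN=\infty$ almost surely for all $N$ and $\ell$.
\begin{enumerate}
\item[(i)] $f$ is eventually positive and nondecreasing, and $d(s)/(sf(s))\to\infty$.
\item[(ii)] $b(n)=O(n)$ along the integers.
\end{enumerate}
\end{proposition}

Case (ii) contains smooth positive $b$ with $\int_0^\infty 1/b<\infty$, so $f_*$ cannot be replaced by $f$ in (B1). Together with Remark \ref{r.G}, these results settle the case of powers.

\begin{corollary}
Assume {\rm(A)}, let $\ell\to\infty$ at any speed, and let $f(s)=s^p$ with $p>1$. If $d(s)=O(s^q)$ for some $q<p+1$, then $\TmN\to\Tm$ almost surely. If $d(s)=O(s^{p+1})$, then $\TmN\to\Tm$ in probability. If $d(s)/s^{p+1}\to\infty$, the system never explodes.
\end{corollary}

The constants in (G$_3$) are optimal as well.

\begin{theorem}\label{t.sharp}
Assume {\rm(A)}, {\rm(B1)}, $\varphi\not\equiv0$ and $d(s)=O(s)$. Suppose that $\log b(s)/(s\log s)$ is eventually monotone. Let $s_N$ be the least solution of $b(s)=N^2$, and put
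\[
\Gamma_N=\frac{\ell\,s_N\log s_N}{\log N}.
\]
\begin{enumerate}
\item[(i)] If $\liminf\Gamma_N>3$, then $\TmN\to\Tm$ in probability. If $\liminf\Gamma_N>4$, the convergence is almost sure.
\item[(ii)] If $\limsup\Gamma_N<3$, then $\TmN\to0$ in probability.
\end{enumerate}
\end{theorem}

The reason for the number $3$ is that each of the $N$ sites is renewed about $N^2$ times per unit time. A renewal produces the density $s$ with probability roughly $e^{-\ell s\log s}$, and beyond $s_N$ births outrun jumps. For $b(s)=\exp(e^s)$ the threshold is
\[
\ell\sim \frac{3\log N}{\log\log N\,\log\log\log N}.
\]
For $\ell=1$ and $b(s)=(1+s)^{\lambda s}$ it is $\lambda=2/3$, although \eqref{PDE} is locally well posed for all $\lambda<1$.

We do not treat the critical case $\Gamma_N\to3$. Also, for nonconvex $f$ or constant $\ell$, a factor $\log s$ remains between (B2) and Proposition \ref{p.no}(i).

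Section \ref{s.tools} collects the probabilistic tools, and Section \ref{s.pde} contains the deterministic part of the argument. Theorem \ref{t.density} is proved in Section \ref{s.density} and Theorem \ref{t.main} in Section \ref{s.times}. Section \ref{s.sharp} proves Proposition \ref{p.no} and Theorem \ref{t.sharp}. Constants $C$ may change from line to line.

\section{Couplings and exponential estimates}\label{s.tools}

The generator of $P_t$ has eigenvalues $-4N^2\sin^2(\pi m/N)\le-16m^2$, for $-N/2<m\le N/2$. Hence
\begin{equation}\label{kernel}
\max_{j,k}p_t(j,k)\le N^{-1}(1+t^{-1/2}).
\end{equation}
Let $S_t$ be the heat semigroup on $\T$. Fourier expansion gives two further facts. First, $\max_k|(P_tv)_k-S_tv(x_k)|\to0$, uniformly for bounded $t$ and for $v$ in compact subsets of $C(\T)$. Second, under (A), $\max_k|(P_tX(0))_k-S_t\varphi(x_k)|\to0$, uniformly for $t$ in compact subsets of $(0,\infty)$.

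\begin{lemma}\label{l.mono}
Let $\eta'$ have rates $b'\le b$ and $d'\ge d$, with $b'$ bounded, and let $\eta'(0)=\eta(0)$. The processes can be coupled so that $\eta'(t)\le\eta(t)$ for all $t<\TmN$.
\end{lemma}

\begin{proof}
Use the basic coupling. Each particle of $\eta'$ jumps together with a particle of $\eta$. Where $\eta'_k<\eta_k$, births and deaths are independent, and a single one cannot reverse the order. Where $\eta'_k=\eta_k$, each birth in $\eta'$ is also a birth in $\eta$, and each death in $\eta$ is also a death in $\eta'$.
\end{proof}

The next lemma is a generating function form of the classical duality for independent walks \cite{DP}.

\begin{lemma}\label{l.prod}
Let $\psi\colon\T_N\to(-1,\infty)$. For $0\le s\le t$, put $\psi_s=P_{t-s}\psi$ and
\[
\Pi_s=\prod_j(1+\psi_s(j))^{\eta_j(s)}.
\]
Then $(\partial_s+\L_0)\Pi=0$. If $b$ is bounded, then
\begin{equation}\label{mart}
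\Pi_s\exp\Big\{-\ell\int_0^s\sum_j\psi_r(j)\Big[b(X_j(r))-\frac{d(X_j(r))}{1+\psi_r(j)}\Big]dr\Big\}
\end{equation}
is a nonnegative local martingale, and hence a supermartingale.
\end{lemma}

\begin{proof}
With $\Delta_N$ the generator of $P_t$, both $\L_0\Pi$ and $-\partial_s\Pi$ equal $\Pi\sum_j\eta_j\Delta_N\psi_s(j)/(1+\psi_s(j))$. A birth at $j$ multiplies $\Pi$ by $1+\psi_s(j)$, and a death divides it by the same number.
\end{proof}

Take $\psi=(z-1)\one_{\{k\}}$ with $z\ge1$. If $b\le B$, we get
\[
\E z^{\eta_k(t)}\le\exp\big\{(z-1)\ell\,[(P_tX(0))_k+Bt]\big\}.
\]
Optimizing in $z$ shows that, whenever $Bt\le1$ and $(P_tX(0))_k\le M$,
\begin{equation}\label{tail}
\P(\eta_k(t)\ge n)\le\big(e\ell(M+1)/n\big)^n,\qquad n\ge1 .
\end{equation}

\begin{lemma}\label{l.lag}
Let $\xi$ be progressively measurable with values in $[0,B]$, and let $\bar\xi(r)$ be a jointly measurable version of $\E[\xi(r)\mid\F_{r-\delta}]$. For $t\ge\delta$, $x>0$, $\theta\in(0,1]$ and either sign,
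\[
\P\Big(\pm\int_\delta^t(\xi-\bar\xi)\,dr\ge x+\theta\int_\delta^t\bar\xi\,dr\Big)\le e^{-\theta x/(B\delta)} .
\]
\end{lemma}

\begin{proof}
Put $\lambda=\pm\theta/B$ and $\zeta=\lambda(\xi-\bar\xi)-\lambda^2B\bar\xi$. Since $e^y\le1+y+y^2$ for $|y|\le1$, we have $\E[e^{\zeta(r)}\mid\F_{r-\delta}]\le1$. For $r\in[0,\delta)$, successive conditioning gives
\[
\E\exp\sum_{i\ge1:\ r+i\delta\le t}\zeta(r+i\delta)\le1 .
\]
Averaging over $r$ and using Jensen's inequality, we obtain $\E\exp\{\delta^{-1}\int_\delta^t\zeta\}\le1$. Now apply Markov's inequality.
\end{proof}

\section{Complete blow-up of the limit equation}\label{s.pde}

We need completeness of the blow-up for sources with no monotonicity or growth assumption, and we include a proof. Its ingredients are classical: a gradient bound of the type used in \cite{Sp,FM}, and comparison with stationary solutions as in \cite{SGKM,GV}.

\begin{proposition}\label{p.complete}
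Let $g$ and $g_K$, $K\ge1$, be locally Lipschitz on $[0,\infty)$ and nonnegative at $0$. Suppose that $g(s)\to\infty$ as $s\to\infty$, that each $g_K$ is bounded above, and that $g_K\to g$ locally uniformly. Let $u$ and $u^K$ solve \eqref{PDE} with sources $g$ and $g_K$. If $u$ blows up at $\Tm<\infty$, then for every $\kappa>0$,
\[
\lim_{K\to\infty}\min_{x\in\T}u^K(x,\Tm+\kappa)=\infty .
\]
\end{proposition}

\begin{proof}
Each $u^K$ is global. Fix $t_0\in(0,\Tm)$. By Duhamel's formula and Gronwall's lemma, $u^K\to u$ uniformly on $\T\times[0,T]$ for every $T<\Tm$, and $u^K(\cdot,t_0)\to u(\cdot,t_0)$ in $C^1$.

Let $G$ and $G_K$ be the primitives of $g$ and $g_K$ that vanish at $0$. Every sufficiently large $M$ satisfies
\[
u<M\text{ on }\T\times[0,t_0],\qquad g(M)>0,\qquad G<G(M)\text{ on }[0,M),
\]
and $\frac12u_x^2+G(u)<G(M)$ at time $t_0$. Fix such an $M$. For large $K$, the same four properties hold for $v=u^K$, $g_K$ and $G_K$. Moreover, $v$ reaches the value $M$ for the first time at some point $(x_*,t_*)$ with $t_0<t_*<\Tm$.

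We claim that $Q=\frac12v_x^2+G_K(v)$ satisfies, on $\T\times[t_0,t_*]$,
\begin{equation}\label{Q}
Q\le\max\Big\{\max_{\T}Q(\cdot,t_0),\ \max_{\T\times[t_0,t_*]}G_K(v)\Big\}.
\end{equation}
By approximation it suffices to check this for a smooth source. In that case
\[
Q_x=v_xv_t,\qquad Q_t-Q_{xx}=v_t\,(g_K(v)-v_{xx}).
\]
Let $\lambda>0$. Suppose that $Q-\lambda t$ attains its maximum at a point where $t>t_0$ and $v_x\ne0$. There $Q_x=0$, so $v_t=0$ and $Q_t-Q_{xx}=0$. This contradicts $Q_t\ge\lambda$ and $Q_{xx}\le0$. Letting $\lambda\downarrow0$ proves \eqref{Q}. In particular $Q\le G_K(M)$.

View $v$ as a periodic function on $\R$, and set
\[
H(y)=\int_y^M\frac{ds}{\sqrt{2(G_K(M)-G_K(s))}},\qquad 0\le y\le M .
\]
This is finite because $g_K(M)>0$. The bound on $Q$ says that $H(v(\cdot,t_*))$ is $1$-Lipschitz, and this function vanishes at $x_*$. On the interval $|x-x_*|\le H(0)$, define $U$ by $H(U(x))=|x-x_*|$. Then $U''+g_K(U)=0$, $U$ vanishes at the endpoints, and $U\le v(\cdot,t_*)$. By comparison, $U\le v(\cdot,t)$ for all $t\ge t_*$. Therefore
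\[
v(x_*,t)\ge M\qquad\text{for all }t\ge t_* .
\]

Let $w$ solve the heat equation on $(0,1)$ with initial value $0$ and boundary values $1$. It is nondecreasing in time, and $c(\kappa):=\min w(\cdot,\kappa)>0$. Put $C_1=1+\sup g^-$, and extend $g_K$ by $g_K(0)$ to negative arguments. For large $K$ we have $g_K\ge-C_1$ on $(-\infty,M]$. Hence $Mw(x-x_*,t-t_*)-C_1(t-t_*)$ is a subsolution on $(x_*,x_*+1)$, and it lies below $v$ on the parabolic boundary. Thus
\[
v(\cdot,\Tm+\kappa)\ge c(\kappa)M-C_1(\Tm+\kappa).
\]
Since $M$ is arbitrarily large, the proposition follows.
\end{proof}

\section{Limit for the averaged density}\label{s.density}

In this section we assume (A) and (G$_\gamma$), with $\gamma\in\{3,4\}$. Put
\[
B=N^{2-\eps},\qquad\delta=N^{-2+\eps/2},\qquad\omega=2N^{-\eps/4},\qquad Y(t)=P_\delta X(t).
\]
Then $B\delta=N^{-\eps/2}$, and $p_r\le\omega$ for $r\ge\delta$ by \eqref{kernel}.

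For $g\in\{b,d,f\}$ let $g_N(s)=g(s\wedge\sigma_N)$. We call the process with rates $b_N,d_N$ the \emph{truncated process}. For large $N$, the function $b_N+d_N$ is bounded by $B$ everywhere, and by $C_0e^{(1-\eps)\ell s\log s}$ for $s\ge2$.

\begin{lemma}\label{l.local}
Fix $M$ and $g\in\{b,d\}$. For the truncated process,
\[
\E\,g_N(X_k(\delta))-\bar g(Y_k(0))\longrightarrow0,
\]
uniformly over $k$ and over initial configurations with $Y_k(0)\le M$.
\end{lemma}

\begin{proof}
Give every particle its own random walk, and continue that walk after the particle dies. At each death, remove the particle that was labeled first among those at the site. Let $Z$ count the initial particles whose walks are at $k$ at time $\delta$.

The difference $\eta_k(\delta)-Z$ is due to particles born or killed during $[0,\delta]$ whose walks end at $k$. Each of these two groups has expected size at most $\int_0^\delta\sum_j\ell B\,p_{\delta-r}(j,k)\,dr=\ell B\delta$.

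Now $Z$ is a sum of independent Bernoulli variables, with parameters at most $\omega$ and total mean $\ell Y_k(0)$. Bernoulli and Poisson variables of mean $p$ can be coupled at $L^1$ distance at most $p^2$. So there is a Poisson variable $Z'$ of mean $\ell Y_k(0)$ with
\begin{equation}\label{W1}
\E|X_k(\delta)-Z'/\ell|\le2B\delta+\omega M\longrightarrow0 .
\end{equation}
By \eqref{tail}, for all large $K$,
\begin{equation}\label{UI}
\E\big[g_N(X_k(\delta));\,X_k(\delta)\ge K\big]\le C_0\sum_{n\ge K\ell}\big(e(M+1)(\ell/n)^\eps\big)^n\le C_02^{1-K}.
\end{equation}

Let $\chi$ be a Lipschitz cutoff, equal to $1$ on $[0,K]$ and to $0$ beyond $K+1$, where $K>M$. For large $N$ we have $g_N\chi=g\chi$, which is a fixed Lipschitz function. By \eqref{W1} and \eqref{UI}, $\E g_N(X_k(\delta))$ is within $C_02^{1-K}+o(1)$ of $\E(g\chi)(Z'/\ell)$.

If $\ell\to\infty$, the last quantity is $g(Y_k(0))+o(1)$, since $Z'/\ell$ has variance at most $M/\ell$. If $\ell$ is constant, it is within $C_02^{1-K}$ of $\bar g(Y_k(0))$, since \eqref{UI} also holds for $g(Z'/\ell)$. Let $K\to\infty$.
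\end{proof}

\begin{proposition}\label{p.lln}
Let $0<t_0<T<\Tm$ and $\kappa>0$. For large $N$, with probability at least $1-2N^{3-\gamma-\eps/2}$, we have $\TmN>T$ and
\[
\sup_{t\in[t_0,T]}\max_k|Y_k(t)-u(x_k,t)|\le\kappa .
\]
\end{proposition}

\begin{proof}
We work with the truncated process, and remove the truncation in the last step. Put
\[
M=R+1+\sup_{\T\times[0,T]}u,\qquad\tau=\inf\{t\colon\|Y(t)\|_\infty>M\},\qquad\theta=N^{-\eps/16}.
\]
Below, $o(1)$ denotes errors bounded by deterministic null sequences, uniformly in sites and times.

\emph{Step 1: two concentration estimates.} Fix a site $k$ and a time $t\le T+1$ in the grid $N^{-3}\mathbb N$. For $s\le t$ let $q_s=p_{t+\delta-s}(k,\cdot)$ and $Z_s=\langle q_s,X(s)\rangle$.

Use \eqref{mart} with $\psi_s=\pm\theta q_s/\omega$. For $|x|\le\theta\le1/2$ we have
\[
x-\theta|x|\le\log(1+x)\le x,\qquad x\Big(b_N-\frac{d_N}{1+x}\Big)\le xf_N+2\theta|x|d_N .
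\]
The probability that \eqref{mart} ever exceeds $e^{\ell\theta^2/\omega}$ times its initial value is at most $e^{-\ell\theta^2/\omega}$. Take logarithms and divide by $\ell\theta/\omega$. Outside an event of probability $2e^{-\ell\theta^2/\omega}$ we obtain, for all $s\le t$,
\begin{equation}\label{E1}
\Big|Z_s-Z_0-\int_0^s\langle q_r,f_N(X(r))\rangle\,dr\Big|\le\theta\Big(1+Z_s+2\int_0^s\langle q_r,d_N(X(r))\rangle\,dr\Big).
\end{equation}

Next, for $g\in\{b,d\}$ and $\delta\le r\le t$, put $\xi(r)=\one\{r-\delta<\tau\}\langle q_r,g_N(X(r))\rangle$. By the Markov property and Lemma \ref{l.local},
\[
\bar\xi(r)=\one\{r-\delta<\tau\}\langle q_r,\bar g(Y(r-\delta))\rangle+o(1)\le C .
\]
By Lemma \ref{l.lag} with $x=\theta$, outside an event of probability $2e^{-\theta^2/(B\delta)}$,
\begin{equation}\label{E2}
\Big|\int_\delta^t(\xi-\bar\xi)\,dr\Big|\le C\theta .
\end{equation}
There are $O(N^4)$ pairs $(k,t)$. So \eqref{E1} and \eqref{E2} hold for all of them outside an event of probability $CN^4\exp(-N^{\eps/8}/2)$. In Step 2 we work outside this event.

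\emph{Step 2: the integral equation.} Let $s\le T\wedge\tau$, and let $t$ be the first grid point with $t\ge s$. Since $t-s<\delta$, the indicator in $\xi(r)$ equals one for all $r\le t$. Time intervals of length $\delta$ contribute at most $B\delta$ to the integrals. Therefore \eqref{E2} gives
\[
\int_0^s\langle q_r,g_N(X(r))\rangle\,dr=\int_0^s\big(P_{t-r}\bar g(Y(r))\big)_k\,dr+o(1),\qquad g\in\{b,d\}.
\]
The right side is bounded. By \eqref{E1}, so is $Z_s=(P_{t-s}Y(s))_k$. The operator $P_{t-s}-I$ has norm at most $4N^2(t-s)\le4/N$ for the supremum norm. It follows that $Y(s)$ is bounded too, and that
\[
Y(s)=P_{s+\delta}X(0)+\int_0^sP_{s-r}\bar f(Y(r))\,dr+o(1).
\]

Set
\[
e(s)=\max_k|Y_k(s)-u(x_k,s)|,\qquad a_N(s)=\max_k|(P_{s+\delta}X(0))_k-S_s\varphi(x_k)|.
\]
Then $a_N\le R$, and $a_N\to0$ locally uniformly on $(0,T]$. Subtract Duhamel's formula for $u$, and use that $\bar f$ is Lipschitz on $[0,M]$. This gives $e(s)\le a_N(s)+C\int_0^se(r)\,dr+o(1)$. Since $\int_0^Ta_N\to0$, Gronwall's lemma yields
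\[
e(s)\le a_N(s)+o(1),\qquad s\le T\wedge\tau .
\]
For large $N$ this forces $\|Y(s)\|_\infty<M$ on $[0,T\wedge\tau]$. Hence $\tau>T$, and $e\le\kappa$ on $[t_0,T]$.

\emph{Step 3: removing the truncation.} Let $n=\lfloor\ell\sigma_N\rfloor$, and let $\rho$ be the first time that some site holds $n$ particles. The original and truncated processes can be taken equal up to time $\rho$.

A site with exactly $n$ particles loses one at rate at most $2N^2n+\ell B\le3N^2n$. Put $h=1/(3N^2n)<\delta$. Given $\F_\rho$, with probability at least $e^{-1}$ the site in question keeps at least $n$ particles throughout $[\rho,\rho+h]$. Consequently,
\[
e^{-1}h\,\P(\rho\le T\wedge\tau)\le\sum_k\int_0^{T+1}\P(\eta_k(t)\ge n,\ t-\delta<\tau)\,dt\le N(T+1)\Big(\frac{e\ell(M+1)}n\Big)^n .
\]
The last inequality is \eqref{tail}, applied from time $(t-\delta)^+$. Since $\sigma_N\to\infty$, condition (G$_\gamma$) gives, for large $N$,
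\[
\P(\rho\le T\wedge\tau)\le N^3\exp\{-(1-o(1))\ell\sigma_N\log\sigma_N\}\le N^{3-\gamma-\eps/2}.
\]
Together with Steps 1 and 2, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.density}]
Condition (G$_\gamma$) persists when $\eps$ is decreased, so we may assume $\delta\le N^{-\alpha}$. Then $P_{N^{-\alpha}}X=P_{N^{-\alpha}-\delta}Y$. The result follows from Proposition \ref{p.lln} and the uniform continuity of $u$ on $\T\times[0,T]$. For $\gamma=4$ the error probabilities are summable, and the Borel--Cantelli lemma applies.
\end{proof}

\section{Convergence of the explosion times}\label{s.times}

Until the proof of Theorem \ref{t.main} at the end of this section, the initial configuration is arbitrary and (G$_\gamma$) is not assumed. We first show that mass which is present initially, or is produced by the source, is unlikely to be lost.

\begin{lemma}\label{l.keep}
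Assume {\rm(B1)} and {\rm(B2)}. For every $A\ge1$ there is $m_0$, independent of $N$ and $\ell$, with the following property. Let $m\ge m_0$ and $t\in[0,1]$, and let $q$ be a probability vector on $\T_N$ with largest entry $\omega$. Put
\[
q_s=P_{t-s}q,\qquad Z_s=\langle q_s,X(s)\rangle,\qquad D_s=Z_0+\frac14\int_0^s\langle q_r,f^+(X(r))\rangle\,dr .
\]
Then
\[
\P\big(t<\TmN,\ D_t\ge m,\ Z_t\le m/4\big)\le(\omega/m)^A .
\]
\end{lemma}

\begin{proof}
Put $\Lambda=m/\omega\ge m_0$, $n=3A\log\Lambda$ and $\beta=2\omega/\ell$. Let $\Pi_s$ be as in Lemma \ref{l.prod}, with $\psi_s=-q_s/(2\omega)$. Then
\[
W_s:=-\beta\log\Pi_s=\sum_jy_j\eta_j(s),\qquad\text{where}\quad q_s(j)\le\ell y_j\le2q_s(j).
\]
Thus $Z_s\le W_s\le2Z_s$. Define
\[
J_s=W_s+m/4+(m-D_s)^+,\qquad V_s=J_s^{-n}.
\]
We bound the three contributions to the drift of $V$.

For $c\ge m/4$, the map $x\mapsto(c-\beta\log x)^{-n}$ is concave on $(0,1]$ provided that $(n+1)\beta\le m/4$. This holds when $m_0$ is large. Since $(\partial_s+\L_0)\Pi=0$, the jumps and the time dependence of $q_s$ together contribute a nonpositive drift.

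The variation of $D_s$ contributes at most $\frac14(nV/J)\langle q_s,f^+(X)\rangle$.

A birth or death at $j$ changes $J$ by $\pm y_j$, and $y_j/J\le8/\Lambda$. In particular $ny_j/J$ is small. By Taylor's formula, births and deaths at $j$ contribute at most
\begin{equation}\label{site}
\frac{nV}{J}\,\ell y_j\Big[-f(X_j)+C\,\frac{ny_j}{J}\,(b+d)(X_j)\Big].
\end{equation}
On $[a,\infty)$, the continuous function $\mu=(b+d)/f$ satisfies $\mu(s)=o(s/\log s)$, by (B2). If $a\le X_j\le\sqrt\Lambda$, then
\[
n\mu(X_j)y_j/J\le Cn/\sqrt\Lambda .
\]
If $X_j>\sqrt\Lambda$, we use $y_jX_j\le W\le J$ to get
\[
n\mu(X_j)y_j/J\le n\mu(X_j)/X_j .
\]
Both bounds tend to zero uniformly as $\Lambda\to\infty$. For $X_j<a$ the rates are bounded. So for large $m_0$, the bracket in \eqref{site} is always at most $-\frac12f^+(X_j)+C$.

Adding the three contributions, the drift of $V$ is at most $CnV/J\le C'nV/m$. Stop when $\|X\|_\infty$ reaches $M$, let $M\to\infty$, and use Fatou's lemma. This gives
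\[
\E[V_t;\,t<\TmN]\le e^{C'n/m}V_0 .
\]
Now $J_0\ge5m/4$, whereas $J_t\le3m/4$ on the event in the statement. For large $m_0$, the probability of that event is therefore at most
\[
\big(\tfrac35e^{C'/m}\big)^n\le(2/3)^n\le\Lambda^{-A}.\qedhere
\]
\end{proof}

\begin{proposition}\label{p.fast}
Assume {\rm(B1)} and {\rm(B2)}, and let $0<\kappa\le1/3$. There are $L$ and $C$ such that, for $N\ge8$ and every $\ell$,
\[
\min_k(P_{\kappa/N}X(0))_k\ge L\quad\Longrightarrow\quad\P(\TmN>3\kappa)\le CN^{-2}.
\]
\end{proposition}

\begin{proof}
We use Lemma \ref{l.keep} with $A=6$.

\emph{Step 1: doubling the density.} Let $m\ge\max\{4m_0,16a\}$, and suppose that
\[
\frac{64m}{f_*(m/16)}\le h\le1,\qquad0<\delta'\le\delta\le h/8,\qquad\omega=\max p_{\delta'} .
\]
We claim that if $P_\delta X(0)\ge m$ at every site, then
\begin{equation}\label{double}
\P\Big(h<\TmN,\ \min_k(P_{\delta'}X(h))_k\le2m\Big)\le9N(\omega/m)^6+Ne^{-h/(8\delta)} .
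\end{equation}

Call a time $s$ \emph{bad} if $s<\TmN$ and $\min_k(P_\delta X(s))_k\le m/4$. Apply Lemma \ref{l.keep} with $t=s$ and $q=p_\delta(k,\cdot)$, for which $Z_0\ge m$. It shows that each $s\le h$ is bad with probability at most $N(\omega/m)^6$. By Markov's inequality, outside an event of probability $8N(\omega/m)^6$, the bad times in $[0,h]$ have measure at most $h/8$.

Fix $k$, and put $q_r=p_{h+\delta'-r}(k,\cdot)$ and
\[
\xi(r)=\one\{r<\TmN,\ r-\delta\text{ is not bad}\}\sum_jq_r(j)\one\{X_j(r)\le m/16\}.
\]
Apply Lemma \ref{l.keep} from time $r-\delta$, with $t=\delta$, $q=\one_{\{j\}}$ and $m/4$ in place of $m$. It gives $\bar\xi\le(4/m)^6\le1/16$. By Lemma \ref{l.lag} with $B=\theta=1$ and $x=h/8$, we have $\int_\delta^h\xi\le h/4$ outside an event of probability $e^{-h/(8\delta)}$.

Off these exceptional events, and on $\{h<\TmN\}$,
\[
\int_0^h\sum_jq_r(j)\one\{X_j(r)\le m/16\}\,dr\le\delta+\frac h8+\frac h4\le\frac h2 .
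\]
Hence
\[
\frac14\int_0^h\langle q_r,f^+(X(r))\rangle\,dr\ge\frac h8f_*(m/16)\ge8m .
\]
Apply Lemma \ref{l.keep} once more, with $t=h$, $q=p_{\delta'}(k,\cdot)$ and $8m$ in place of $m$. It gives $(P_{\delta'}X(h))_k>2m$, outside a further event of probability $(\omega/m)^6$. A union bound over $k$ proves \eqref{double}.

\emph{Step 2: iteration.} For $i\ge0$ set
\[
m^{(i)}=2^iL,\qquad h_i=\frac{64m^{(i)}}{f_*(m^{(i)}/16)}+\frac\kappa{(i+1)^2},\qquad\delta_i=\frac\kappa{N(i+1)^3}.
\]
Since $f_*$ is nondecreasing,
\[
\sum_i\frac{m^{(i)}}{f_*(m^{(i)}/16)}\le32\int_{L/32}^\infty\frac{ds}{f_*(s)} .
\]
So we may fix $L\ge\max\{4m_0,16a\}$ such that $\sum_ih_i\le3\kappa$. We also have $h_i/\delta_i\ge N(i+1)$, and $\max p_{\delta_{i+1}}\le C(i+1)^{3/2}N^{-1/2}$ by \eqref{kernel}.

Use \eqref{double} on successive intervals of lengths $h_i$, with $m=m^{(i)}$, $\delta=\delta_i$ and $\delta'=\delta_{i+1}$. By the Markov property, the total probability of failure is at most
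\[
\sum_{i\ge0}\Big(CN^{-2}(i+1)^92^{-6i}+Ne^{-N(i+1)/8}\Big)\le CN^{-2}.
\]
If no failure occurs, then $\|X\|_\infty$ exceeds every $m^{(i)}$ by time $3\kappa$. Hence $\TmN\le3\kappa$.
\end{proof}

For convex sources it is enough to follow the mean density $\bar X=N^{-1}\sum_kX_k$.

\begin{proposition}\label{p.convex}
Assume {\rm(B1)}, that $f$ is convex on a half-line, and that $d(s)=O(sf(s))$. For every $\kappa>0$ there is $L$ such that, for all large $\ell$ and all $N$,
\[
\bar X(0)\ge L\quad\Longrightarrow\quad\P(\TmN>\kappa)\le\kappa .
\]
\end{proposition}

\begin{proof}
Let
\[
\phi(s)=\int_a^\infty\frac r{r+s}\,\frac{dr}{f_*(r)} .
\]
This function decreases to $0$ and satisfies $0\le\phi''(s)\le2|\phi'(s)|/s$. Also $\phi''\le8\phi''(s)$ on $[s/2,\infty)$. Restricting the integral for $\phi'$ to $[s/2,s]$ shows that $|\phi'(s)|\ge1/(9f(s))$ for $s\ge2a$.

Put $F=N^{-1}\sum_kf^+(X_k)$. The function $f$ is bounded below, and differs from a convex function on $[0,\infty)$ by a bounded amount. Hence $N^{-1}\sum_kf(X_k)\ge F-C$, and $F\ge f(\bar X)-C$ by Jensen's inequality. For $\bar X\ge2$ we also have
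\[
(b+d)(X_k)\le C\big(1+X_kf^+(X_k)\big)\le CN\bar X\big(1+f^+(X_k)\big).
\]
The steps of $\bar X$ are $\pm1/(N\ell)$. By Taylor's formula,
\[
\L\phi(\bar X)\le-|\phi'(\bar X)|\Big(F-C-\frac C\ell(1+F)\Big)\le-\frac14|\phi'(\bar X)|f(\bar X)\le-\frac1{36},
\]
provided that $\ell$ is large and $\bar X$ exceeds a suitable constant $L_0$.

Let $\rho$ be the first time that $\bar X\le L_0$, and take $L>L_0$. Optional stopping gives $\P(\rho<\TmN)\le\phi(L)/\phi(L_0)$ and $\E[\rho\wedge\TmN]\le36\phi(L)$. Therefore
\[
\P(\TmN>\kappa)\le\frac{\phi(L)}{\phi(L_0)}+\frac{36\phi(L)}\kappa ,
\]
which is at most $\kappa$ for large $L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
Assume (G$_\gamma$). By Proposition \ref{p.lln}, for every $T<\Tm$ and all large $N$,
\begin{equation}\label{lower}
\P(\TmN\le T)\le2N^{3-\gamma-\eps/2}.
\end{equation}
This settles the case $\Tm=\infty$. Suppose that $\Tm<\infty$. Fix $\kappa\in(0,1/3]$, and take $L$ from Proposition \ref{p.fast}.

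By (B1), $\bar f(s)\to\infty$ as $s\to\infty$. The sources $g_K=\overline{b\wedge K}-\bar d$ are bounded above, and converge to $\bar f$ locally uniformly by Dini's theorem. Put $T=\Tm+\kappa$. By Proposition \ref{p.complete}, we can fix $K$ such that $u^K(\cdot,T)\ge L+1$.

The system $\eta^K$ with rates $b\wedge K$ and $d$ satisfies (A) and (G$_\gamma$), and its limit $u^K$ is global. So Proposition \ref{p.lln} applies to it at time $T$. By Lemma \ref{l.mono}, we may assume that $\eta^K\le\eta$ before $\TmN$. Thus, with probability at least $1-2N^{3-\gamma-\eps/2}$, either $\TmN\le T$ or
\[
P_{N^{-2+\eps/2}}X(T)\ge L\quad\text{at every site.}
\]
In the second case $P_{\kappa/N}X(T)\ge L$ as well, for large $N$. The Markov property and Proposition \ref{p.fast} now give
\begin{equation}\label{upper}
\P(\TmN>\Tm+4\kappa)\le2N^{3-\gamma-\eps/2}+CN^{-2}.
\end{equation}
The bounds \eqref{lower} and \eqref{upper} tend to zero for $\gamma=3$, and are summable for $\gamma=4$. This proves the first assertion.

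For the last assertion, take $L$ from Proposition \ref{p.convex} instead. In the second case above we have $\bar X(T)\ge L$. Hence $\limsup_N\P(\TmN>\Tm+2\kappa)\le\kappa$, and $\kappa$ is arbitrary.
\end{proof}

\section{Sharpness of the hypotheses}\label{s.sharp}

\begin{proof}[Proof of Proposition \ref{p.no}]
Fix $N$ and $\ell$. It suffices to find $V\ge0$ that tends to infinity with $\|\eta\|_\infty$ and for which $\L V$ is bounded above. Indeed, optional stopping then excludes explosion.

(i) Let $n=\sum_k\eta_k$, $s=\|X\|_\infty$ and $V=\log(1+n)$. For large $s$,
\begin{align*}
\L V&=\ell\sum_kf(X_k)\log\frac{n+2}{n+1}+\ell\sum_kd(X_k)\log\Big(1-\frac1{(n+1)^2}\Big)\\
&\le\frac\ell{n+1}\Big(CNf(s)-\frac{d(s)}{n+1}\Big).
\end{align*}
Since $n\le N\ell s$, this is negative outside a finite set of configurations.

(ii) Let $V$ be the sum of $1/n$ over the integers $n$ with $1\le n<\|X\|_\infty$. It can increase only when $\|X\|_\infty$ equals an integer $n\ge1$. It then increases by $1/n$, at rate at most $N(\ell b(n)+2N^2\ell n)=O(n)$.
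\end{proof}

\begin{proof}[Proof of Theorem \ref{t.sharp}]
Let $r(s)=\log b(s)/(s\log s)$, so that $r(s_N)=2\ell/\Gamma_N$. The function $r$ is eventually positive and monotone. Hence, for each $\kappa>0$, there is $s_0$ such that
\begin{equation}\label{almostmono}
r(s)\le r(s')+\kappa\qquad\text{whenever }s_0\le s\le s' .
\end{equation}

(i) Suppose that $\liminf\Gamma_N>\gamma$, with $\gamma\in\{3,4\}$. By \eqref{almostmono}, there are $\lambda\in(0,2/\gamma)$ and $s_0$ such that $b(s)\le e^{\lambda\ell s\log s}$ on $[s_0,s_N]$ for large $N$. Choose $\eps\in(0,1/3)$ with $\lambda(\gamma+\eps)\le2-2\eps$, and let $\sigma_N$ be the least solution of $b(\sigma)=N^{2-2\eps}$. Then $\sigma_N\to\infty$, $\sigma_N\le s_N$, and
\[
\ell\sigma_N\log\sigma_N\ge\frac{2-2\eps}\lambda\log N\ge(\gamma+\eps)\log N .
\]
Since $d\le b$ at infinity, (G$_\gamma$) holds. Condition (B2) holds too, and Theorem \ref{t.main} applies.

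(ii) By \eqref{almostmono}, there is $\lambda>2/3$ such that $b(s)\ge se^{\lambda\ell s\log s}$ for all $s\ge s_N$ and large $N$. Choose $\eps\in(0,1)$ with $\limsup\Gamma_N<3-\eps$ and $\lambda(3-\eps)\ge2+\eps$. Define $\sigma$ by $\ell\sigma\log\sigma=(3-\eps)\log N$. Then $\sigma\ge s_N\to\infty$, and
\begin{equation}\label{runaway}
b(s)\ge N^{2+\eps}s\qquad\text{for }s\ge\sigma .
\end{equation}
Put $n=\lceil\ell\sigma\rceil=O(\log N)$, and fix $\kappa>0$.

\emph{Step 1: some site reaches $n$ particles.} Take $C_1$ with $d(s)\le C_1s$ for all $s$. By Lemma \ref{l.mono}, $\eta$ dominates a system $\eta'$ of independent walks killed at rate $C_1$. Write $X'=\eta'/\ell$. Set $\delta=N^{-2+\eps/4}$ and $\omega=2N^{-\eps/8}$, so that $p_\delta\le\omega$.

Since $\varphi\not\equiv0$, there is $c>0$ such that, for large $N$,
\[
\E(P_\delta X'(t))_k=e^{-C_1t}(P_{t+\delta}X(0))_k\ge2c\qquad\text{for all $k$ and all }t\in[\kappa,2\kappa].
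\]
The variable $\ell(P_\delta X'(t))_k/\omega$ is a sum of independent variables with values in $[0,1]$. By Chernoff's bound, $\P((P_\delta X'(t))_k<c)\le e^{-c\ell/(4\omega)}$. So with probability tending to one, $P_\delta X'(t)\ge c$ at all sites and at all times $t\in\delta\mathbb N\cap[\kappa,2\kappa]$.

Condition on a configuration at time $t$ with $P_\delta X'(t)\ge c$. Then $\eta'_k(t+\delta)$ is a sum of independent Bernoulli variables. Their total mean is at least $c\ell/2$, and each has mean at most $\omega\le c\ell/(4n)$. We can thus form $n$ disjoint groups of them, each with total mean between $c\ell/(4n)$ and $c\ell/(2n)$. Each group contains a success with probability at least $c\ell/(8n)$. Hence the conditional probability that $\eta'_k(t+\delta)\ge n$ is at least
\[
\Big(\frac{c\ell}{8n}\Big)^n=e^{-(1+o(1))\ell\sigma\log\sigma}\ge N^{-3+\eps/2}.
\]
When particles choose their positions independently, the occupation numbers are negatively associated \cite{JP}. In particular, the probability that all of them are less than $n$ is at most the product of the individual probabilities. Here this product is at most $\exp(-N^{-2+\eps/2})$.

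There are about $\kappa N^{2-\eps/4}$ successive trials. By the Markov property, with probability tending to one, by time $3\kappa$ either $\eta$ has exploded or one of its sites has held at least $n$ particles.

\emph{Step 2: that site explodes.} Start at the first time that some site $k$ holds $n$ particles. From then on, $\eta_k$ dominates the birth and death chain started at $n$ with rates $\ell b(i/\ell)$ upward and $3N^2i$ downward, stopped upon hitting $n-1$.

By \eqref{runaway}, each step of this chain goes down with probability at most $3N^{-\eps}$. So the chain hits $n-1$ with probability $O(N^{-\eps})$, and for large $N$ it visits each level at most twice in expectation. The expected time until it is stopped or explodes is at most
\[
2\sum_{i\ge n}\frac1{\ell b(i/\ell)}\le2\int_{\sigma-1}^\infty\frac{ds}{f_*(s)}\longrightarrow0 .
\]
Therefore $\P(\TmN>4\kappa)\to0$. Since $\kappa$ is arbitrary, this proves (ii).
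\end{proof}

\begin{thebibliography}{99}

\bibitem{AT} L. Arnold and M. Theodosopulu, Deterministic limit of the stochastic model of chemical reactions with diffusion, \emph{Adv. Appl. Probab.} 12 (1980), 367--379.

\bibitem{BC} P. Baras and L. Cohen, Complete blow-up after $T_{\max}$ for the solution of a semilinear heat equation, \emph{J. Funct. Anal.} 71 (1987), 142--174.

\bibitem{B92} D. Blount, Law of large numbers in the supremum norm for a chemical reaction with diffusion, \emph{Ann. Appl. Probab.} 2 (1992), 131--141.

\bibitem{B94} D. Blount, Density-dependent limits for a nonlinear reaction-diffusion model, \emph{Ann. Probab.} 22 (1994), 2040--2070.

\bibitem{BDPP} C. Boldrighini, A. De Masi, A. Pellegrinotti and E. Presutti, Collective phenomena in interacting particle systems, \emph{Stochastic Process. Appl.} 25 (1987), 137--152.

\bibitem{DP} A. De Masi and E. Presutti, \emph{Mathematical Methods for Hydrodynamic Limits}, Lecture Notes in Math. 1501, Springer, 1991.

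\bibitem{Fr} T. Franco, Interacting particle systems: hydrodynamic limit versus high density limit, in \emph{From Particle Systems to Partial Differential Equations}, Springer Proc. Math. Stat. 75, 2014; arXiv:1401.3622.

\bibitem{FG} T. Franco and P. Groisman, A particle system with explosions: law of large numbers for the density of particles and the blow-up time, \emph{J. Stat. Phys.} 149 (2012), 629--642; arXiv:1207.1574.

\bibitem{FM} A. Friedman and B. McLeod, Blow-up of positive solutions of semilinear heat equations, \emph{Indiana Univ. Math. J.} 34 (1985), 425--447.

\bibitem{GV} V. A. Galaktionov and J. L. V\'azquez, Necessary and sufficient conditions for complete blow-up and extinction for one-dimensional quasilinear heat equations, \emph{Arch. Rational Mech. Anal.} 129 (1995), 225--244.

\bibitem{GSS} P. Groisman, S. Saglietti and N. Saintier, Metastability for small random perturbations of a PDE with blow-up, arXiv:1501.01724.

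\bibitem{JP} K. Joag-Dev and F. Proschan, Negative association of random variables, with applications, \emph{Ann. Statist.} 11 (1983), 286--295.

\bibitem{Kot} P. Kotelenez, High density limit theorems for nonlinear chemical reactions with diffusion, \emph{Probab. Theory Related Fields} 78 (1988), 11--37.

\bibitem{LS} K. Le Balc'h and Ph. Souplet, Blow-up for weakly superlinear heat equations and blow-up controllability of the linear heat equation, arXiv:2606.30279.

\bibitem{QS} P. Quittner and Ph. Souplet, \emph{Superlinear Parabolic Problems}, 2nd ed., Birkh\"auser, 2019.

\bibitem{SGKM} A. A. Samarskii, V. A. Galaktionov, S. P. Kurdyumov and A. P. Mikhailov, \emph{Blow-up in Quasilinear Parabolic Equations}, de Gruyter, 1995.

\bibitem{Sp} R. Sperb, \emph{Maximum Principles and Their Applications}, Academic Press, 1981.

\end{thebibliography}

\end{document}
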